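# Understudy SGD: The Time Complexity of Parallel SGD between Homogeneous and Heterogeneous Data

Claude

*Autonomous unpublished manuscript*

## Abstract

For smooth nonconvex problems and workers of different speeds, the optimal time complexity of parallel stochastic gradient methods is known in two extreme cases: identical data and unrelated data. The two answers can differ by the ratio $\kappa$ of the slowest to the fastest computation time. We determine what happens in between. We allow any similarity structure described by seminorm bounds on gradient differences and their Lipschitz constants. This includes bounded gradient dissimilarity, Hessian similarity, clustered data and label shift. For every such structure we give a formula for the optimal time, with a lower bound for all randomized algorithms and an upper bound that matches it up to one factor $O(\log 2\kappa)$ in the gradient norm. In particular, sufficiently strong Hessian similarity restores the homogeneous complexity, up to logarithms, however different the local gradients are. We also show that the structure need not be known. Our method, Understudy SGD, learns to predict the global gradient from the fast workers. Given no similarity information, it attains the same bound for all structures simultaneously, up to an additive term that is of lower order at high accuracy.

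## 1 Introduction

In distributed and federated learning, workers differ both in speed and in the data they hold. If all workers have the same data, a slow worker can be ignored. If their data are unrelated, a slow worker may be the only one that knows where to go next.

Tyurin and Richtárik (2023) found the optimal time complexity in both cases. With identical data it involves a harmonic mean of the computation times and is attained by Rennala SGD. With unrelated data it involves their maximum and arithmetic mean and is attained by Malenia SGD. Ringmaster ASGD (Maranjyan et al., 2025) attains the first bound asynchronously. Ringleader ASGD (Maranjyan and Richtárik, 2025) does so for the second, with a somewhat larger smoothness constant.

Real data lie between these extremes. Maranjyan and Richtárik (2025) argue that a method should not rely on similarity assumptions, since these often fail. The price is that the guarantee of Ringleader ASGD does not improve when the data happen to be related. Their own experiment is an example: one hundred workers hold different mixtures of the same ten classes.

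Tyurin (2026) asked which assumptions close the gap between the two complexities. For strongly convex problems he proved that first- and second-order similarity do not, and he obtained a positive result under strong interpolation and a local Polyak–Łojasiewicz condition. Two questions remain for the nonconvex setting.

*What is the optimal time for a given similarity structure? Can one method attain it without being told the structure?*

We answer both questions up to a logarithmic factor.

**Table 1.** Time complexities, up to universal constants. Here $t_{\rm hom}$ and $t_{\rm het}$ are the durations of one step of Rennala SGD and of Malenia SGD. The quantities $t_{\rm acc}\in[t_{\rm hom},t_{\rm het}]$ and $H\in[Lt_{\rm hom},Lt_{\rm het}]$ depend on the similarity structure (Section 3). The constant $L'\ge L$ is that of Maranjyan and Richtárik (2025).

| Method | Data | Time |
|---|---|---|
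| Rennala SGD, Ringmaster ASGD | identical | $Lt_{\rm hom}\Delta/\varepsilon$ |
| Malenia SGD | arbitrary | $Lt_{\rm het}\Delta/\varepsilon$ |
| Ringleader ASGD | arbitrary | $L't_{\rm het}\Delta/\varepsilon$ |
| **Understudy SGD** (Theorem 2)† | any known structure | $H\Delta/\varepsilon+t_{\rm acc}$ |
| **Understudy SGD** (Theorem 3)† | any unknown structure | $H\Delta/\varepsilon+\widetilde O(n)\,t_{\rm het}$ |
| **Lower bound** (Theorem 4)† | any known structure | $H\Delta/\varepsilon+t_{\rm acc}$ |

† The upper bounds reach gradient norm $O(\sqrt\varepsilon\log 2\kappa)$. The lower bound is for gradient norm $c\sqrt\varepsilon$, with $c$ universal.

### 1.1 Contributions

- **One formula for all structures.** The optimal time is governed by the distance between two convex sets: the combinations of workers that are cheap to evaluate, and those that are accurate.
- **A lower bound for all randomized algorithms.** A hyperplane separating these sets yields a hard instance. The bound covers synchronous and asynchronous methods.
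- **Adaptation to unknown structure.** One algorithm, correct for arbitrary smooth local functions, attains the leading term for every structure that the data satisfy.
- **Explicit consequences.** We quantify how much Hessian similarity is needed to close the gap. For label shift and clustered data we obtain the optimal time up to universal constants.

## 2 Problem Setup

There are $n$ workers, and worker $i$ samples from its own distribution $\mathcal D_i$. Starting from $x^0=0$, we seek an approximately stationary point of
$$
f(x)=\frac1n\sum_{i=1}^n f_i(x),\qquad f_i(x)=\mathbb E_{\xi_i\sim\mathcal D_i}[f_i(x;\xi_i)],\qquad x\in\mathbb R^d .
$$

### 2.1 Worker Heterogeneity Model

We use the fixed computation model of Mishchenko et al. (2022). One stochastic gradient takes worker $i$ exactly $\tau_i$ seconds, where $0<\tau_1\le\dots\le\tau_n$. Communication and server arithmetic are free. We write $\kappa=\tau_n/\tau_1$ and $\tau_{\rm avg}=\frac1n\sum_i\tau_i$.

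An *algorithm* makes decisions at time $0$ and whenever a computation finishes. At each such moment it may schedule one new computation for each worker, at any point, cancelling the previous one if necessary. It may also schedule its termination with some output. Decisions are measurable functions of a random seed and of all answers received so far. Every completed computation uses a fresh sample.

### 2.2 Notations

For $w\in\mathbb R^n$, let $f_w=\sum_iw_if_i$. We call $w$ a *weight vector* if its entries sum to $1$, and a *contrast* if they sum to $0$. Negative entries are allowed. With $u=(1/n,\dots,1/n)$ we have $f=f_u$. The symbols $O,\Omega,\Theta$ hide only universal constants, and $\inf\emptyset=\infty$.

### 2.3 Assumptions

**Assumption 1.** Each $f_i$ is differentiable. For all $i$ and $x$, the stochastic gradient $\nabla f_i(x;\xi_i)$ has mean $\nabla f_i(x)$, and $\mathbb E\|\nabla f_i(x;\xi_i)-\nabla f_i(x)\|^2\le\sigma^2$.

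**Assumption 2.** The gradient $\nabla f$ is $L$-Lipschitz and $f(0)-\inf f\le\Delta$, where $L,\Delta>0$.

A *similarity structure* is a pair $(Z,\Lambda)$ of seminorms on the space of contrasts, with values in $[0,\infty]$. We write $Z=\infty$ if $Z(c)=\infty$ for all $c\ne0$, and likewise for $\Lambda$.

**Assumption 3.** For every contrast $c$ and all $x,y$,
$$
\|\nabla f_c(x)\|\le Z(c),\qquad \|\nabla f_c(x)-\nabla f_c(y)\|\le\Lambda(c)\|x-y\| .
$$

Every instance satisfies Assumption 3 for some structure. In fact it has a smallest one, given by $Z(c)=\sup_x\|\nabla f_c(x)\|$ and $\Lambda(c)=\mathrm{Lip}(\nabla f_c)$. Identical data correspond to $Z=\Lambda=0$, and unrelated data to $Z=\Lambda=\infty$.

The usual first- and second-order similarity conditions are
$$
\frac1n\sum_i\|\nabla(f_i-f)(x)\|^2\le\zeta^2,\qquad
\frac1n\sum_i\|\nabla(f_i-f)(x)-\nabla(f_i-f)(y)\|^2\le\delta^2\|x-y\|^2. \tag{1}
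$$
By Cauchy–Schwarz, they imply Assumption 3 with $Z(c)=\zeta\sqrt n\|c\|$ and $\Lambda(c)=\delta\sqrt n\|c\|$.

## 3 Background and Motivation

We first describe the known optimal methods in a common language. Fix an accuracy parameter $\varepsilon>0$.

In a *$t$-round at $x$*, every worker with $\tau_i\le t$ computes $\lceil t/\tau_i\rceil$ fresh stochastic gradients at $x$. The result is the matrix $G_t(x)\in\mathbb R^{d\times n}$ whose $i$-th column is their average, or zero if $\tau_i>t$. The *cost* of a weight vector is
$$
t(w)=\max\Big\{\max_{i:\,w_i\neq0}\tau_i,\ \frac{\sigma^2}{\varepsilon}\sum_iw_i^2\tau_i\Big\}.
$$
A round of this length estimates $\nabla f_w$ with variance at most $\varepsilon$.

### 3.1 Rennala SGD and Ringmaster ASGD

For identical data, every weight vector gives an unbiased estimate of $\nabla f$. The cheapest one has $w_i\propto1/\tau_i$ on some set of fastest workers, and costs
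$$
t_{\rm hom}=\min_wt(w)=\min_{m}\max\Big\{\tau_m,\ \frac{\sigma^2}{\varepsilon}\Big(\sum_{i\le m}\frac1{\tau_i}\Big)^{-1}\Big\}.
$$
Both methods take time $O(Lt_{\rm hom}\Delta/\varepsilon)$. Their estimates are biased when the data differ.

### 3.2 Malenia SGD and Ringleader ASGD

These methods always use the weights $u$, which cost
$$
t_{\rm het}=t(u)=\max\Big\{\tau_n,\ \tau_{\rm avg}\frac{\sigma^2}{n\varepsilon}\Big\}.
$$
This removes the bias. However, they pay $t_{\rm het}$ for every decrease of order $\varepsilon/L$, even if the slow workers hold no new information.

### 3.3 Motivation

Call a weight vector $p$ *accurate* if $Z(p-u)\le\sqrt\varepsilon$. Then $\nabla f_p$ can replace $\nabla f$ everywhere.

A weight vector $w$ that is not accurate can still be useful. If $\Lambda(w-p)$ is small for some accurate $p$, then $\nabla f_w$ tracks the *changes* of $\nabla f$ over a long distance. This suggests the definitions
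$$
t_{\rm acc}=\inf\{t(p):p\text{ accurate}\},\qquad
\ell(t)=\min\Big\{L,\ \inf\{\Lambda(w-p):\ t(w)\le t,\ p\text{ accurate}\}\Big\},
$$
where $w$ ranges over weight vectors. Informally, $\ell(t)$ is the curvature of $f$ that cannot be observed within $t$ seconds. Our complexity formula is
$$
\boxed{\;T_\varepsilon=t_{\rm acc}+\frac{H\Delta}{\varepsilon},\qquad H=\sup_{t>0}\,t\,\ell(t).\;} \tag{2}
$$

**Lemma 1 (Rounds and costs).** A $t$-round takes at most $2t$ seconds. If $t(w)\le t$, then, given the past, $G_t(x)w$ has mean $\nabla f_w(x)$ and variance at most $\varepsilon$. Moreover,
$$
t_{\rm hom}\le t_{\rm acc}\le t_{\rm het}\le\kappa\, t_{\rm hom},\qquad Lt_{\rm hom}\le H\le Lt_{\rm acc}.
$$

*Proof.* If $\tau_i\le t$, then $\lceil t/\tau_i\rceil\tau_i\le2t$. By independence, the variance is at most $\sigma^2\sum_iw_i^2\tau_i/t\le\varepsilon$.

The vector $u$ is accurate, so $t_{\rm acc}\le t_{\rm het}$. Every weight vector has $\|w\|^2\ge1/n$, so $t(w)\ge\tau_1\max\{1,\sigma^2/(n\varepsilon)\}\ge t_{\rm het}/\kappa$. Finally, $\ell(t)=L$ for $t<t_{\rm hom}$, and $\ell(t)=0$ for $t>t_{\rm acc}$. ∎

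## 4 Understudy SGD

The method measures the gradient accurately once per epoch. Between these measurements, faster workers stand in for slower ones and report how their gradients have changed. The server combines the reports linearly. It can learn the coefficients by ridge regression, checking one prediction per epoch against a full round.

### 4.1 Detailed Description

Given an accurate reference vector $p$ with $t(p)\le t_{\rm het}$, set
$$
J=\lceil\log_2 2\kappa\rceil,\qquad N=2^J,\qquad t_j=2^{j-J}\,t(p)\quad(0\le j\le J).
$$
Then $2\kappa\le N<4\kappa$. By Lemma 1, $t_0<t_{\rm hom}$, and hence $H\ge Lt_0$. An *epoch* consists of $N$ iterations.

> **Algorithm 1: Understudy SGD**
>
> **Input:** stepsize $\gamma$, number of iterations $K$.
>
> **Initialize:** $p=u$, $\lambda=\sigma^2\tau_1/t_{\rm het}$, $A=\lambda\,\mathrm{Id}_{nJ}$, and $b=\theta=0\in\mathbb R^{nJ}$.
>
> For $k=0,\dots,K-1$:
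>
> 1. If $N\mid k$, set $\bar g=G_{t_J}(x^k)p$ and set all blocks $X_0,\dots,X_{J-1}\in\mathbb R^{d\times n}$ to zero.
> 2. Otherwise, let $2^j$ be the largest power of two dividing $k$. Using two fresh rounds, set $X_j=G_{t_j}(x^k)-G_{t_j}(x^{k-2^j})$. Set $X_0,\dots,X_{j-1}$ to zero.
> 3. Form the table $X^k=[X_0,\dots,X_{J-1}]$ and the prediction $g^k=\bar g+X^k\theta$.
> 4. Set $I_k=1$ if $\|X^kA^{-1/2}\|_{\rm op}\le1$, and $I_k=0$ otherwise.
> 5. Set $x^{k+1}=x^k-\gamma I_kg^k$.
> 6. *(Audit.)* If $N\mid k+1$, draw $r$ uniformly from $\{k-N+1,\dots,k\}$ and compute $y=G_{t_J}(x^r)u-\bar g$. Update $A\leftarrow A+(X^r)^\top X^r$, $b\leftarrow b+(X^r)^\top y$ and $\theta\leftarrow A^{-1}b$.

**Learning mode.** This is Algorithm 1 as written, and it requires $\sigma>0$. Since $\sigma$ is only an upper bound, it can always be taken positive. Step 4 skips the update when the table is too unlike those audited so far.

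**Informed mode.** If the structure is known, the coefficients can be fixed in advance. For each $j<J$ we have $\ell(t_j)\le H/t_j$.

- If $L\le H/t_j$, put $w_j=0\in\mathbb R^n$.
- Otherwise, choose a weight vector $w_j$ and an accurate $p_j$ with $t(w_j)\le t_j$ and $\Lambda(w_j-p_j)\le2H/t_j$.

In the first case $f_{w_j}-f=-f$. In the second, $f_{w_j}-f=f_{w_j-p_j}+f_{p_j-u}$. So in both cases, for all $x,x'$,
$$
\|\nabla(f_{w_j}-f)(x)-\nabla(f_{w_j}-f)(x')\|\le\frac{2H}{t_j}\|x-x'\|+2\sqrt\varepsilon . \tag{3}
$$
Let $\theta^*=(w_0,\dots,w_{J-1})$. The informed mode uses an accurate $p$ with $t(p)\le\min\{2t_{\rm acc},t_{\rm het}\}$. It fixes $\theta=\theta^*$ and $I_k=1$, and omits the audits. In learning mode, $\theta^*$ is defined in the same way with $p=u$, but appears only in the analysis.

### 4.2 Delay Control Analysis

Write $k_j=2^j\lfloor k/2^j\rfloor$, so that $k=k_0\ge k_1\ge\dots\ge k_J$.

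**Lemma 2 (Table and clock).** At iteration $k$, the vector $\bar g$ was computed at $x^{k_J}$. Block $j$ is zero if $k_j=k_{j+1}$. Otherwise it equals $G_{t_j}(x^{k_j})-G_{t_j}(x^{k_{j+1}})$, computed at iteration $k_j$. The first $K$ iterations take at most $2t_J+8JKt_0$ seconds.

*Proof.* The claim about $\bar g$ is Step 1. No iteration in $(k_j,k]$ is divisible by $2^j$, so none of them changes block $j$. At iteration $k_j$, this block is set to zero if $2^{j+1}\mid k_j$. Otherwise it is recomputed, and $k_j-2^j=k_{j+1}$.

Step 1 takes at most $2t_J\lceil K/N\rceil\le2t_J+2Kt_0$ seconds in total. The audits take at most $2Kt_0$. Block $j$ is computed at most $K/2^j$ times, at $4t_j$ seconds each, for a total of at most $4Kt_0$. Summing gives $2t_J+(4J+4)Kt_0$. ∎

### 4.3 Comparison to Ringleader ASGD

Both methods keep a table on the server and bound its delays. Ringleader ASGD has one entry per worker and averages the entries uniformly. Understudy SGD has one entry per worker and time scale, and it learns the coefficients. Unlike Ringleader ASGD, it synchronizes subsets of workers and leaves the others idle. Theorem 4 shows that this costs at most a logarithmic factor in accuracy.

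## 5 Theoretical Results

Throughout this section, Assumptions 1–3 hold. For a sequence $Y=(Y^k)$ of random vectors, define
$$
\|Y\|_K^2=\frac1K\sum_{k=0}^{K-1}\mathbb E\|Y^k\|^2 .
$$
For example, $Ig$ and $I\nabla f$ denote the sequences $I_kg^k$ and $I_k\nabla f(x^k)$. The error of the informed prediction is
$$
e^k=\bar g+X^k\theta^*-\nabla f(x^k).
$$
Appendix B.1 checks that these sequences have finite second moments.

### 5.1 Iteration Complexity

The first lemma bounds the error of $\theta^*$ by the speed of the iterates. It holds in both modes.

**Lemma 3 (Residual estimation; proof in Appendix B.1).**
$$
\|e\|_K\le6J\sqrt\varepsilon+\frac{2JH\gamma}{t_0}\|Ig\|_K .
$$

The second shows that the learned coefficients are almost as good, and that few updates are skipped.

**Lemma 4 (Learning; proof in Appendix B.2).** In learning mode with $K=SN$ and $S$ an integer,
$$
\|I(g-\nabla f)\|_K^2\le2\|e\|_K^2+4\varepsilon. \tag{4}
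$$
If in addition every $\nabla f_i$ is $L_{\max}$-Lipschitz, then
$$
\frac1K\sum_{k<K}\mathbb P(I_k=0)\le\frac{nJ}S\log_2(1+S\mu),\qquad
\mu=\frac{L_{\max}^2N^2\gamma^2\|Ig\|_K^2}{\lambda}+2\kappa N. \tag{5}
$$

**Theorem 1 (Iteration complexity).** Let $\gamma\le t_0/(8JH)$ and $K\ge\Delta/(\gamma J^2\varepsilon)$. In informed mode, and in learning mode with $N\mid K$,
$$
\|I\nabla f\|_K^2+\tfrac14\|Ig\|_K^2\le150J^2\varepsilon .
$$

*Proof.* Smoothness and the identity $2\langle v,v'\rangle=\|v\|^2+\|v'\|^2-\|v-v'\|^2$ give
$$
f(x^{k+1})\le f(x^k)-\frac{\gamma I_k}2\Big(\|\nabla f(x^k)\|^2+(1-L\gamma)\|g^k\|^2-\|g^k-\nabla f(x^k)\|^2\Big). \tag{6}
$$
Since $H\ge Lt_0$, we have $L\gamma\le1/2$. Inequality (4) also holds in informed mode, where $g-\nabla f=e$. Summing (6) and using (4),
$$
\|I\nabla f\|_K^2+\tfrac12\|Ig\|_K^2\le\frac{2\Delta}{\gamma K}+2\|e\|_K^2+4\varepsilon .
$$
Lemma 3 and the stepsize condition give $\|e\|_K^2\le72J^2\varepsilon+\frac18\|Ig\|_K^2$. The right-hand side is therefore at most $(2+144+4)J^2\varepsilon+\frac14\|Ig\|_K^2$. ∎

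### 5.2 Time Complexity

**Theorem 2 (Known structure).** Run the informed mode with $\gamma=t_0/(8JH)$ and $K=\lceil\Delta/(\gamma J^2\varepsilon)\rceil$. It finishes within $64\,T_\varepsilon$ seconds, and a uniformly random iterate $\hat x\in\{x^0,\dots,x^{K-1}\}$ satisfies
$$
\mathbb E\|\nabla f(\hat x)\|^2\le150J^2\varepsilon .
$$

*Proof.* The error bound is Theorem 1. By Lemma 2, the time is at most $2t_J+8Jt_0+64H\Delta/\varepsilon$. Now use $2Jt_0\le t_J\le2t_{\rm acc}$. ∎

When the structure is unknown, so is the right stepsize. We find it by doubling.

> **Algorithm 2: Understudy SGD with restarts**
>
> For $S=2,4,8,\dots$:
>
> 1. Run the learning mode from scratch with $K=SN$ and $\gamma=\Delta/(KJ^2\varepsilon)$.
> 2. Draw $\hat x$ uniformly from $x^0,\dots,x^{K-1}$. Let $\hat g$ be the average of $S$ fresh copies of $G_{t_{\rm het}}(\hat x)u$.
> 3. If $\|\hat g\|\le55J\sqrt\varepsilon$, return $\hat x$.

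Algorithm 2 uses only $\tau_1,\dots,\tau_n$, $\sigma$, $\Delta$ and $\varepsilon$. It uses no smoothness constant and no similarity information.

**Theorem 3 (Unknown structure).** Let Assumptions 1 and 2 hold with $\sigma>0$, and let every $\nabla f_i$ be $L_{\max}$-Lipschitz. Algorithm 2 returns $\hat x$ with $\mathbb E\|\nabla f(\hat x)\|^2\le(56J)^2\varepsilon$. Simultaneously for every structure $(Z,\Lambda)$ that the instance satisfies, its expected running time is
$$
O\Big(\frac{H\Delta}\varepsilon+nJ^2\Gamma\,t_{\rm het}\Big),\qquad
\Gamma=\log\Big(2n\kappa\Big(1+\frac{L_{\max}}L\Big)\Big(1+\frac\varepsilon{\sigma^2}\Big)\Big).
$$

*Proof.* Fix a structure that the instance satisfies. By Lemma 2, trial $S$ takes at most $12JS\,t_{\rm het}$ seconds.

Suppose $S\ge8H\Delta/(Jt_{\rm het}\varepsilon)$. Then $\gamma\le t_0/(8JH)\le1/(8JL)$, so Theorem 1 applies. It gives $\gamma^2\|Ig\|_K^2\le10\varepsilon/L^2$. Since $N<4\kappa$ and $\varepsilon/\lambda\le\kappa(1+\varepsilon/\sigma^2)$,
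$$
\mu\le160\,\kappa^3(L_{\max}/L)^2(1+\varepsilon/\sigma^2)+8\kappa^2 .
$$
The right-hand side of (5) is thus $O(nJ(\Gamma+\log S)/S)$. Because $\log(nJ\Gamma)=O(\Gamma)$, it is at most $1/10$ whenever
$$
S\ge S_*:=\max\Big\{\frac{8H\Delta}{Jt_{\rm het}\varepsilon},\ CnJ\Gamma\Big\}
$$
for a large enough universal constant $C$.

A trial with $S\ge S_*$ returns unless one of the following occurs.

- The sampled index has $I_k=0$. This has probability at most $0.1$.
- It has $I_k=1$, and $\|\nabla f(\hat x)\|>50J\sqrt\varepsilon$. By Theorem 1, this has probability at most $150/2500=0.06$.
- $\|\hat g-\nabla f(\hat x)\|>5J\sqrt\varepsilon$. By Lemma 1, this has probability at most $0.04$.

So each such trial fails with probability at most $1/5$, while the time bound doubles from one trial to the next. The expected total time is $O(JS_*t_{\rm het})$, which is the stated bound.

For the error, let $\nu_S=\hat g-\nabla f(\hat x)$ in trial $S$, with $\nu_S=0$ if that trial is not run. The returned point satisfies
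$$
\|\nabla f(\hat x)\|\le55J\sqrt\varepsilon+\Big(\sum_S\|\nu_S\|^2\Big)^{1/2}.
$$
Since $\sum_S\mathbb E\|\nu_S\|^2\le\sum_S\varepsilon/S=\varepsilon$, Minkowski's inequality completes the proof. ∎

By Lemma 1, $H\ge Lt_{\rm het}/\kappa$. The first term in Theorem 3 therefore dominates once $L\Delta/\varepsilon\ge n\kappa J^2\Gamma$, and $\Gamma$ stays bounded as $\varepsilon\to0$. In this regime, not knowing the structure costs only a constant factor compared with Theorem 2.

### 5.3 Lower Bound

**Theorem 4.** There is a universal constant $c_0>0$ with the following property. Fix any computation times, any $\sigma\ge0$, any structure $(Z,\Lambda)$ and any $\varepsilon\le L\Delta$. Suppose that a randomized algorithm achieves $\mathbb E\|\nabla f(\hat x)\|^2\le c_0\varepsilon$ on every instance, in every dimension, that satisfies Assumptions 1–3. Then its expected running time on some such instance is at least $T_\varepsilon/600$.

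This remains true if only instances of the form $f_i=f+(a_i-1)h$ are allowed, where $h$ is a single function and $\langle a,u\rangle=1$.

The proof has two ingredients. The first distributes one function among the workers so that the structure is respected and the fast workers can hardly detect it.

**Lemma 5 (Separation).** Let $t,\ell>0$. Suppose there is no weight vector $w$ and accurate $p$ with $t(w)\le t$ and $\Lambda(w-p)\le\ell$. Then there is $a\in\mathbb R^n$ with $\langle a,u\rangle=1$ such that, for all contrasts $c$,
$$
\sqrt\varepsilon\,|\langle a,c\rangle|\le Z(c),\qquad \ell\,|\langle a,c\rangle|\le\Lambda(c). \tag{7}
$$
Moreover, there are real random variables $\xi_1,\dots,\xi_n$ with
$$
\mathbb E\xi_i=a_i,\qquad \varepsilon\operatorname{Var}\xi_i\le\sigma^2,\qquad \sum_{i:\,\tau_i\le t}\frac{\mathbb P(\xi_i\ne0)}{\tau_i}\le\frac1t. \tag{8}
$$

*Proof.* Consider the symmetric convex sets
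$$
\mathcal C_1=\Big\{w\in\mathbb R^n:\ w_i=0\text{ if }\tau_i>t,\ \ \sigma^2\sum_iw_i^2\tau_i\le\varepsilon t\Big\},
$$
$\mathcal C_2=\{c:\Lambda(c)\le\ell\}$ and $\mathcal C_3=\{c:Z(c)\le\sqrt\varepsilon\}$. The last two consist of contrasts. Let $\mathcal C=\mathcal C_1+\mathcal C_2+\mathcal C_3$.

If $u=w+c_2+c_3\in\mathcal C$, then $w$ is a weight vector, and the pair $w$, $p=w+c_2$ contradicts the hypothesis. So $u\notin\mathcal C$.

Hence there is $a$ with $\langle a,u\rangle=1$ and $|\langle a,\cdot\rangle|\le1$ on $\mathcal C$. Indeed, if $u\notin\operatorname{span}\mathcal C$, take $a$ orthogonal to the span. Otherwise apply the Hahn–Banach theorem to the gauge of $\mathcal C$, which is a finite seminorm on the span and is at least $1$ at $u$. The bounds on $\mathcal C_2$ and $\mathcal C_3$ give (7) by homogeneity.

Let $Q=\sum_{\tau_i\le t}a_i^2/\tau_i$. We claim that $\varepsilon tQ\le\sigma^2$. If $Q>0$ and $s>1/Q$, the vector with entries $s\,a_i\mathbf 1\{\tau_i\le t\}/\tau_i$ has inner product $sQ>1$ with $a$. It therefore lies outside $\mathcal C_1$, which means $\sigma^2s^2Q>\varepsilon t$. Letting $s\downarrow1/Q$ proves the claim.

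If $\tau_i>t$ or $a_i=0$, set $\xi_i=a_i$. For any other $i$, the claim implies $\sigma>0$ and $q_i:=\varepsilon a_i^2/\sigma^2\le\tau_i/t\le1$. Let $\xi_i$ equal $a_i/q_i$ with probability $q_i$, and $0$ otherwise. Then (8) holds. ∎

The second ingredient is a chain whose next link is carried by a function with *bounded* gradient. It is a variant of the constructions of Carmon et al. (2020) and Arjevani et al. (2023). For $V=[v_1,\dots,v_M]\in\mathbb R^{d\times M}$, let $V_m$ be obtained by setting all columns after the $m$-th to zero.

**Lemma 6 (Chain; proof in Appendix B.3).** There is a universal $C_0\ge1$ such that the following holds for all $d\ge M\ge1$. There are functions $P_V,h_V:\mathbb R^d\to\mathbb R$ indexed by $V\in\mathbb R^{d\times M}$, and a map $\rho:\mathbb R^d\to\mathbb R^d$ bounded by a number $R$ depending only on $M$. If $V$ has orthonormal columns and $z=V^\top\rho(x)$, then:

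- **(a)** $\nabla(P_V+h_V)$ and $\nabla h_V$ are $C_0$-Lipschitz, $\|\nabla h_V\|\le C_0$, and $(P_V+h_V)(0)-\inf(P_V+h_V)\le C_0M$.
- **(b)** If $z_M<1$, then $\|\nabla(P_V+h_V)(x)\|\ge1/5$.
- **(c)** If $|z_k|<1/4$ for all $k>m$, then $\nabla P_V(x)=\nabla P_{V_m}(x)$ and $\nabla h_V(x)=\nabla h_{V_{m+1}}(x)$.

*Proof of Theorem 4.* Put $c_0=1/(100C_0^2)$. We draw an i.i.d. sequence of samples for each worker in advance, and use its $r$-th element in the worker's $r$-th completed computation.

**Step 1: the term $t_{\rm acc}$.** Apply Lemma 5 with $t=t_{\rm acc}/2$, $\ell=1$, and $\Lambda$ replaced by $\infty$. Consider the three one-dimensional instances
$$
f_i(x;\xi_i)=\tfrac L2x^2+s\sqrt\varepsilon\,\xi_i\,x,\qquad s\in\{-1,0,1\}.
$$
Assumption 1 follows from (8). The initial gap is at most $\varepsilon/(2L)\le\Delta$. Each $\nabla f_c$ is the constant $s\sqrt\varepsilon\langle a,c\rangle$, so Assumption 3 holds for the original structure.

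Run the algorithm on all three instances with the same seed and samples. By (8), with probability at least $1/2$ the first $\lfloor t/(2\tau_i)\rfloor$ samples of every worker $i$ vanish. In that case the three runs coincide up to time $t/2$.

Suppose the expected time for $s=0$ is at most $t/8$. Then that run stops by time $t/2$ with probability at least $3/4$. So, with probability at least $1/4$, all three runs return the same point. Since $(Lx+\sqrt\varepsilon)^2+(Lx-\sqrt\varepsilon)^2\ge2\varepsilon$, the expected error is at least $\varepsilon/4$ for $s=1$ or for $s=-1$. This is a contradiction. Hence the expected time for $s=0$ exceeds $t_{\rm acc}/16$.

**Step 2: the instance for $H\Delta/\varepsilon$.** Choose $t$ with $t\,\ell(t)\ge H/2$, and put $\ell=\ell(t)/2>0$. Then $t\le t_{\rm acc}$. If $\ell\Delta/\varepsilon<1$, then $H\Delta/\varepsilon\le4t_{\rm acc}$ and Step 1 proves the theorem.

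Otherwise let $M=\lfloor\ell\Delta/\varepsilon\rfloor\ge1$ and apply Lemma 5 to $(t,\ell)$. Draw $V$ uniformly among $d\times M$ matrices with orthonormal columns, and set
$$
f_i(x;\xi_i)=\frac{\varepsilon}{C_0\ell}\,(P_V+\xi_ih_V)\Big(\frac{\ell x}{\sqrt\varepsilon}\Big).
$$
By Lemma 6(a), $f$ is $\ell$-smooth and its initial gap is at most $\varepsilon M/\ell\le\Delta$. The rescaled $h_V$ has an $\ell$-Lipschitz gradient of norm at most $\sqrt\varepsilon$. Thus (8) gives Assumption 1, and (7) gives Assumption 3.

**Step 3: an idealized run.** Let $T=Mt/16$. We define a modified run up to time $T$, with a counter that starts at $0$. Every point chosen by the algorithm, including the output, is labelled with the current value of the counter. A query with label $m$ is answered using $P_{V_m}+\xi_ih_{V_{m+1}}$ in place of $P_V+\xi_ih_V$. When it completes, the counter increases by one if $\xi_i\ne0$ and the counter still equals $m<M$.

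A computation that increases the counter starts after the previous increase. These computations therefore occupy non-overlapping time intervals, and at most $T/t$ of them belong to workers with $\tau_i>t$. The number belonging to the other workers is at most the number of nonzero values among their first $\lfloor T/\tau_i\rfloor$ samples. By (8), this number has mean at most $T/t$. By Markov's inequality, the counter reaches $M$ with probability at most $2T/(tM)=1/8$.

**Step 4: comparison with the real run.** Until the counter exceeds $m$, the idealized run depends only on the seed, the samples and $v_1,\dots,v_m$. Condition on these. The points with label $m$ are then fixed, and there are at most $W=(n+1)(1+\sum_iT/\tau_i)$ of them.

For $k>m$, the vector $v_k$ is conditionally uniform on a unit sphere in dimension $d-m$. So at each of these points $x$, the vector $z=V^\top\rho(\ell x/\sqrt\varepsilon)$ satisfies $\mathbb Ez_k^2\le R^2/(d-M)$. By Chebyshev's inequality and a union bound, every chosen point satisfies $|z_k|<1/4$ for all $k$ above its label, except with probability
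$$
\frac{16M^2WR^2}{d-M}.
$$
Choose $d$ so large that this is at most $1/8$. Outside the exceptional event, Lemma 6(c) and induction over the completion times show that the real and idealized runs coincide up to time $T$.

Suppose the expected time is at most $T/4$ for every $V$. Then, with probability at least $1-\frac14-\frac18-\frac18=\frac12$, the output has label less than $M$ and satisfies $|z_M|<1/4$. By Lemma 6(b), some $V$ then has
$$
\mathbb E\|\nabla f(\hat x)\|^2\ge\frac{\varepsilon}{50C_0^2}>c_0\varepsilon,
$$
a contradiction. So for some $V$ the expected time exceeds $Mt/64\ge H\Delta/(512\varepsilon)$.

Finally, $\max\{t_{\rm acc}/16,\ H\Delta/(512\varepsilon)\}\ge T_\varepsilon/528$. All instances used have the stated form. ∎

**Remark 1 (Size of the gap).** In time $\Theta(T_\varepsilon)$, Theorems 2 and 4 determine the best achievable gradient norm up to a factor $O(J)$. This factor depends only on $\kappa$.

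If $Z$ takes only the values $0$ and $\infty$, the set of accurate vectors does not depend on $\varepsilon$. Dividing $\varepsilon$ by $s\ge1$ multiplies each cost by at most $s$, so $T_{\varepsilon/s}\le s^2T_\varepsilon$. For $\varepsilon\le c_0L\Delta$, the optimal time to reach $\mathbb E\|\nabla f\|^2\le\varepsilon$ then lies between $\Omega(T_\varepsilon)$ and $O(J^4T_\varepsilon)$.

**Remark 2 (Cost of adaptation).** Apply Step 1 with $Z=\infty$. It shows that an algorithm that is correct on all instances needs time $\Omega(t_{\rm het})$ even on the homogeneous instance $f_i(x)=Lx^2/2$. So an additive term of order at least $t_{\rm het}$ is necessary in Theorem 3.

## 6 Examples

We now evaluate (2) in three settings, assuming $\varepsilon\le c_0L\Delta$.

**First-order similarity.** If $\Lambda=\infty$, then $\ell(t)=L$ for $t<t_{\rm acc}$. Hence $T_\varepsilon=\Theta(Lt_{\rm acc}\Delta/\varepsilon)$.

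No logarithm is lost here. Take an accurate $p$ with $t(p)\le2t_{\rm acc}$, and run SGD with $g^k=G_{t(p)}(x^k)p$ and $\gamma=1/L$. Then $\mathbb E\|g^k-\nabla f(x^k)\|^2\le2\varepsilon$, and (6) gives average error at most $4\varepsilon$ after $\lceil L\Delta/\varepsilon\rceil$ steps. The cases $Z=0$ and $Z=\infty$ recover the two complexities of Tyurin and Richtárik (2023).

**Label shift, clusters and replicated data.** Suppose $f_i=\sum_r\pi_{ir}\varphi_r$, where the $\pi_i$ are probability vectors and the functions $\varphi_r$ are arbitrary. Take $\Lambda=\infty$, and let $Z(c)$ be $0$ if $\sum_ic_i\pi_i=0$ and $\infty$ otherwise. By (7), the separating vector has the form $a_i=\langle\pi_i,\alpha\rangle$, so the hard local functions are mixtures of this kind. Under Assumptions 1 and 2, the optimal time for this class is therefore
$$
\Theta\Big(\frac{L\Delta}{\varepsilon}\,\inf\Big\{t(w):\ \sum_iw_i\pi_i=\frac1n\sum_i\pi_i\Big\}\Big).
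$$
Theorem 3 attains this leading term, up to logarithms, without knowing the $\pi_i$. For example, suppose half the workers have time $\tau_1$, half have time $\tau_n$, and each slow worker has its own unknown fast twin. The leading term then improves on the guarantees of Malenia SGD and Ringleader ASGD by a factor of order $\kappa$, up to logarithms. Different pairs may hold unrelated data.

**Gradient and Hessian similarity.** Consider the class defined by (1). For instances $f_i=f+(a_i-1)h$, Assumption 3 applied to the contrast $c_i=a_i-1$ implies (1). So Theorem 4 holds for this class too.

For $t\ge t_{\rm hom}$, let $\chi(t)=\inf\{\sqrt n\|w-u\|:t(w)\le t\}$. The accurate vectors form a ball around $u$, so
$$
\ell(t)=\min\Big\{L,\ \delta\Big(\chi(t)-\frac{\sqrt\varepsilon}\zeta\Big)_+\Big\}.
$$
If $\sigma=0$, then $\chi(t)^2=(n-m)/m$ when exactly $m$ workers have $\tau_i\le t$. This gives
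$$
H=\max\Big\{L\tau_1,\ \max_{1\le m<n}\tau_{m+1}\min\Big\{L,\ \delta\Big(\sqrt{\tfrac{n-m}m}-\tfrac{\sqrt\varepsilon}\zeta\Big)_+\Big\}\Big\}.
$$

For general $\sigma$, the cheapest weight vector is nonnegative, so $\chi(t)\le\sqrt n$. Hence $H\le\max\{Lt_{\rm hom},\delta\sqrt n\,t_{\rm het}\}$, and Lemma 1 yields the following.

**Corollary 1.** If $\delta\le L/(\kappa\sqrt n)$ and $L\Delta/\varepsilon\ge\kappa$, then $T_\varepsilon\le2Lt_{\rm hom}\Delta/\varepsilon$, even when $\zeta=\infty$.

The whole transition is explicit when there are two speeds.

**Corollary 2.** Suppose half the workers have time $\tau_1$, half have time $\tau_n$, and $\zeta=\infty$. With $B=\max\{1,\sigma^2/(n\varepsilon)\}$,
$$
T_\varepsilon=\Theta\Big(\tau_nB+\big(L\tau_1+\min\{\delta,L\}\,\tau_n\big)\frac{B\Delta}\varepsilon\Big).
$$

*Proof.* We have $t_{\rm acc}=t_{\rm het}=\Theta(\tau_nB)$ and $H\ge Lt_{\rm hom}\ge L\tau_1B$. Uniform weights on the fast half cost at most $2\tau_1B$, so $\chi(t)\le1$ for $t\ge2\tau_1B$. This gives the upper bound on $H$.

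If $t(w)\le\tau_nB/16$, the entries of $w$ on the slow half have squared norm at most $1/(16n)$. Then $\sqrt n\|w-u\|\ge1/\sqrt2-1/4$. So $\ell(\tau_nB/16)=\Omega(\min\{\delta,L\})$, which gives the remaining lower bound. ∎

These results are consistent with the impossibility theorem of Tyurin (2026). His quadratic instances force one accurate estimate of the global gradient, which corresponds to our term $t_{\rm acc}$. For strongly convex problems that cost is the leading term. For nonconvex problems, Malenia SGD pays it about $L\Delta/\varepsilon$ times, and Hessian similarity removes most of these repetitions.

## 7 Conclusion

Formula (2) gives the time complexity of parallel nonconvex stochastic optimization for every similarity structure $(Z,\Lambda)$, up to one logarithmic factor in the gradient norm. Understudy SGD attains its leading term without knowing the structure. A method can therefore avoid all similarity assumptions and still benefit from whatever similarity is present.

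We have not determined whether the factor $J$ is necessary, or where the cost of adaptation lies between $t_{\rm het}$ and $\widetilde O(n)\,t_{\rm het}$. Time-varying speeds, communication costs, and dissimilarity bounds that grow with $\|\nabla f\|$ are outside our model. The results are theoretical, and we have not tested the method numerically.

## Appendix A. Related Work

**Time complexity.** The closest works are Tyurin and Richtárik (2023), Maranjyan and Richtárik (2025) and Tyurin (2026). The last of these also views Rennala SGD and Malenia SGD as two choices of aggregation weights. Tyurin (2024) treats the two extreme cases under time-varying speeds. Begunov and Tyurin (2026) show that synchronous methods are nearly optimal for identical data.

Mishchenko et al. (2022), Koloskova et al. (2022) and Mahran et al. (2026) analyze asynchronous SGD under bounded dissimilarity. Their bounds either have an error floor or do not improve on the leading term of Malenia SGD.

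**Surrogates.** Chayti and Karimireddy (2024) and Woodworth et al. (2023) use a cheap function with a similar Hessian between expensive gradient evaluations. Our dyadic table follows multilevel Monte Carlo (Giles, 2008) and nested variance reduction (Zhou et al., 2018).

Gradient coding (Tandon et al., 2017) reconstructs the full gradient from a subset of workers when the redundancy is designed in advance. Jadbabaie et al. (2022) compute weights that approximate it from a few data points, assuming smoothness in the data. Our weight problem for label shift is related to optimal linear design (Elfving, 1952).

**Proof techniques.** The potential arguments in Lemma 4 come from online ridge regression (Vovk, 2001; Azoury and Warmuth, 2001). Abstaining on unfamiliar inputs appears in Strehl and Littman (2007). Lemma 5 is in the spirit of the hardest one-dimensional subproblem of Donoho (1994). The chain, random rotation and soft projection are due to Carmon et al. (2020). Hiding the next link behind rare samples and a smooth gate is due to Arjevani et al. (2023).

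## Appendix B. Auxiliary Lemmas

### B.1 Proof of Lemma 3

Let $X_j^k$ be block $j$ at iteration $k$. Telescoping gives
$$
e^k=\big(\bar g-\nabla f(x^{k_J})\big)+\sum_{j<J}\Big(X_j^kw_j-\nabla f(x^{k_j})+\nabla f(x^{k_{j+1}})\Big).
$$
The first term has $L^2$-norm at most $2\sqrt\varepsilon$, by Lemma 1 and the accuracy of $p$.

By Lemma 2, term $j$ vanishes if $k_j=k_{j+1}$. Otherwise it is the sum of two sampling errors, each of $L^2$-norm at most $\sqrt\varepsilon$, and of the difference bounded in (3). Therefore
$$
(\mathbb E\|e^k\|^2)^{1/2}\le6J\sqrt\varepsilon+\sum_{j<J}\frac{2H}{t_j}\big(\mathbb E\|x^{k_j}-x^{k_{j+1}}\|^2\big)^{1/2}. \tag{9}
$$
When $k_j\neq k_{j+1}$, the displacement $x^{k_j}-x^{k_{j+1}}$ is a sum of $2^j$ consecutive steps. Each step occurs in this sum for at most $2^j$ values of $k$. By Cauchy–Schwarz,
$$
\frac1K\sum_{k<K}\mathbb E\|x^{k_j}-x^{k_{j+1}}\|^2\le4^j\gamma^2\|Ig\|_K^2 . \tag{10}
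$$
Apply Minkowski's inequality over $k$ in (9), and use (10) and $t_j=2^jt_0$. This proves the lemma.

*Finite second moments.* Suppose $x^0,\dots,x^k\in L^2$. Then $\nabla f(x^k)\in L^2$, and $e^k\in L^2$ by (9). In informed mode it follows that $g^k\in L^2$.

In learning mode, $\bar g$ and all past labels $y$ are in $L^2$, by Lemma 1 and the smoothness of $f$. If $I_k=1$, then $\|X^k\theta\|^2\le\theta^\top A\theta$. By identity (11) below, evaluated at zero, this is at most the sum of $\|y\|^2$ over past audits. Thus $I_kg^k\in L^2$.

In both modes $x^{k+1}\in L^2$, and induction applies. ∎

### B.2 Proof of Lemma 4

Number the epochs $s=0,\dots,S-1$. Let $A_s$ and $\theta_s$ be the values used during epoch $s$. Let $r_s$ be its audited index and $y_s$ its label. Define
$$
\Phi_s(\theta)=\lambda\|\theta\|^2+\sum_{s'<s}\|y_{s'}-X^{r_{s'}}\theta\|^2 .
$$
This quadratic is minimized at $\theta_s$, and
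$$
\Phi_s(\theta)=\min\Phi_s+(\theta-\theta_s)^\top A_s(\theta-\theta_s). \tag{11}
$$

**Proof of (4).** Write $X=X^{r_s}$. If $I_{r_s}=1$, then $X^\top X\preceq A_s$. So for every $\theta$,
$$
\Phi_{s+1}(\theta)-\min\Phi_s\ge\|X(\theta-\theta_s)\|^2+\|y_s-X\theta\|^2\ge\tfrac12\|y_s-X\theta_s\|^2 .
$$
If $I_{r_s}=0$, we still have $\min\Phi_{s+1}\ge\min\Phi_s$. Summing over the epochs,
$$
\sum_{s<S}I_{r_s}\|y_s-X^{r_s}\theta_s\|^2\le2\Phi_S(\theta^*). \tag{12}
$$
Since $w_j=0$ or $t(w_j)\le t_j$, we have $\sigma^2\tau_1\|w_j\|^2\le\varepsilon t_j$. Hence $\lambda\|\theta^*\|^2\le\varepsilon\sum_{j<J}t_j/t_{\rm het}\le\varepsilon$.

Let $\nu_s$ be the sampling error of the audit round. Given everything before that round, it has mean zero and second moment at most $\varepsilon$. Moreover,
$$
y_s-X^{r_s}\theta_s=\nabla f(x^{r_s})-g^{r_s}+\nu_s,\qquad y_s-X^{r_s}\theta^*=-e^{r_s}+\nu_s .
$$
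The index $r_s$ is uniform in its epoch and independent of everything computed before it is drawn. Taking expectations in (12) therefore gives
$$
S\,\|I(g-\nabla f)\|_K^2\le2\big(\varepsilon+S\|e\|_K^2+S\varepsilon\big),
$$
which implies (4).

**Proof of (5).** We have $\det A_{s+1}\ge(1+\|X^{r_s}A_s^{-1/2}\|_{\rm op}^2)\det A_s$. So each audit of a skipped iteration at least doubles the determinant. By the AM–GM inequality,
$$
\#\{s:I_{r_s}=0\}\le\log_2\det(A_S/\lambda)\le nJ\log_2\Big(1+\frac{\sum_s\|X^{r_s}\|_F^2}{\lambda nJ}\Big).
$$
The left-hand side has expectation $\frac SK\sum_{k<K}\mathbb P(I_k=0)$.

Column $i$ of block $j$ is either zero or equals $\nabla f_i(x^{k_j})-\nabla f_i(x^{k_{j+1}})$ plus centered noise. The variance of this noise is at most $2\sigma^2\tau_n/t_0=2\kappa N\lambda$. By (10), each of the $nJ$ columns has squared $\|\cdot\|_K$-norm at most $\lambda\mu$. Hence $\mathbb E\sum_s\|X^{r_s}\|_F^2\le SnJ\lambda\mu$, and Jensen's inequality gives (5). ∎

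### B.3 Proof of Lemma 6

**Construction.** Fix a smooth nondecreasing function $\psi$ that equals $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$. Let $\eta(s)=\pi+2\arctan s$. Then $0<\eta<2\pi$, $\eta'>0$, and $\eta'\ge1$ on $[-1,1]$.

For $z\in\mathbb R^M$, put $z_0=1$ and $D_k(z)=16\sum_{m\ge k}(z_m-\frac14)_+^2$. Define
$$
F(z)=\sum_{k=1}^M\Big(\int_0^{-z_k}\psi(s)\,ds-\psi(z_{k-1})\eta(z_k)\Big),\qquad
\tilde h(z)=-\sum_{k=1}^M\big(1-\psi(D_k(z))\big)\,\psi(z_{k-1})\eta(z_k).
$$
The partial derivatives of $F$ are bounded by a universal constant $\beta\ge1$. Set $R=8\beta\sqrt M$, $\alpha(x)=(1+\|x\|^2/R^2)^{-1/2}$ and $\rho(x)=\alpha(x)x$, so that $\|\rho\|\le R$. Finally, let
$$
P_V(x)=(F-\tilde h)(V^\top\rho(x))+\tfrac18\|x\|^2,\qquad h_V(x)=\tilde h(V^\top\rho(x)).
$$

**Proof of (a).** We have $F(0)\le0$ and $F\ge-2\pi M$, which bounds the gap. The Hessian of $F$ is tridiagonal with bounded entries, so $\nabla F$ is $O(1)$-Lipschitz.

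The gradient $\nabla D_k$ is $32$-Lipschitz and has norm $8\sqrt{D_k}$. Since $\psi'$ and $\psi''$ vanish on $[1,\infty)$, the gradient of $\psi\circ D_k$ is bounded and Lipschitz with universal constants. The same then holds for the gradient of each summand of $\tilde h$.

The $k$-th summand and its gradient vanish outside the set $\{z_{k-1}>\frac12,\ D_k<1\}$. These sets are pairwise disjoint, because $D_k<1$ forces $z_m<\frac12$ for all $m\ge k$. So at most one summand is active at any point, and at most two at any pair of points. Hence $\nabla\tilde h$ is bounded and Lipschitz with universal constants.

The Jacobian of $\rho$ is $\alpha(\mathrm{Id}-\rho\rho^\top/R^2)$. It has norm at most $1$, and direct differentiation shows that it is $(6/R)$-Lipschitz. Since $\|\nabla F\|\le R/8$ and $R\ge8$, the chain rule gives (a).

**Proof of (b).** If $\|x\|\ge R$, the gradient has norm at least $R/4-R/8\ge1$.

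Otherwise $1/\sqrt2<\alpha\le1$. Let $k\ge1$ be the first index with $z_k<1$. Then $\psi(z_{k-1})=1$. The contribution $-\psi'(z_k)\eta(z_{k+1})$ of the next link, if there is one, is nonpositive. Thus
$$
\partial_kF(z)\le-\psi(-z_k)-\eta'(z_k)\le-1,
$$
where we use $\psi(-z_k)=1$ for $z_k\le-1$ and $\eta'(z_k)\ge1$ for $|z_k|\le1$. By the chain rule,
$$
\langle v_k,\nabla(P_V+h_V)(x)\rangle=\alpha\,\partial_kF(z)+z_k\Big[\frac1{4\alpha}-\frac{\alpha\langle z,\nabla F(z)\rangle}{R^2}\Big].
$$
Since $|\langle z,\nabla F(z)\rangle|\le R^2/8$, the bracket lies in $[\frac18,\frac{\sqrt2}4+\frac18]$. As $z_k<1$, the whole expression is at most $-\frac1{\sqrt2}+\frac{\sqrt2}4+\frac18<-\frac15$.

**Proof of (c).** Consider the open set on which $|z_k|<\frac14$ for all $k>m$. There, for $k>m$, we have $D_k=0$ and the integral in $F$ vanishes. So the $k$-th summands of $F$ and $\tilde h$ cancel in $F-\tilde h$. The remaining summands depend only on $z_1,\dots,z_m$.

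In $\tilde h$, the summands with $k\ge m+2$ vanish because $\psi(z_{k-1})=0$. The others depend only on $z_1,\dots,z_{m+1}$.

Hence $P_V=P_{V_m}$ and $h_V=h_{V_{m+1}}$ in a neighbourhood of $x$, and their gradients agree at $x$. ∎
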